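\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Geodesic Manifolds Without Lipschitz Embeddings]{Geodesic Manifolds Without Lipschitz Embeddings in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider injective Lipschitz maps defined on manifolds with a length metric. By an example from \cite{BIS}, a length metric on $\R^3$ need not admit a locally Lipschitz embedding in Euclidean $3$-space, and it was suggested in \cite{Pe} that an embedding in Euclidean $4$-space might always exist. We show that this fails, even for geodesic metrics of locally finite volume. We also construct, on every connected smooth manifold of dimension at least three, a geodesic metric for which no nonempty open set has an injective locally Lipschitz map to any Euclidean space.
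\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Length metrics on manifolds form a wide class, which contains the Riemannian, Finsler and sub-Riemannian distances and many of their limits. A basic way to understand such a metric is to compare it with the Euclidean one by means of a map that respects both the topology and, to some extent, the distances.

The weakest comparison of Lipschitz type is a \emph{Lipschitz embedding}, that is, a topological embedding which expands distances by at most a constant factor. No estimate is asked of the inverse, so the map may contract as much as it likes. Every compact metric space has such an embedding in Hilbert space. The question is whether finitely many coordinates suffice, and how many. Throughout the paper, a metric on a manifold is required to induce the manifold topology.

For continuous embeddings the answer is given by the Menger--N\"obeling theorem: a compact metric space of topological dimension $n$ embeds in $\R^{2n+1}$. Le Donne \cite{LD} proved that a compact metric space of \emph{packing} dimension $n$ has a Lipschitz embedding in $\R^{2n+1}$. In the opposite direction, Burago, Ivanov and Shoenthal \cite{BIS} constructed a length metric on $\R^3$ with no locally Lipschitz embedding in Euclidean $3$-space. Petrunin presents such an example in \cite{Pe}, under the title ``No Lipschitz embedding''. It is based on short linked circles, and circles do not link in $\R^4$. He closes the discussion by saying that ``it seems feasible that any metric on $\R^3$ admits a locally Lipschitz embedding into $\R^4$''. We know of no earlier example that excludes $\R^4$.

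We answer this question in the negative, in two ways. First, there is a geodesic metric on $\R^3$, with locally finite $3$-dimensional Hausdorff measure, for which no nonempty open set has an injective locally Lipschitz map to $\R^4$. More generally, for integers $m\ge n\ge3$, every connected smooth $n$-manifold carries a geodesic metric with locally finite $m$-dimensional measure for which the same is true of the target $\R^{m+\lfloor (n-1)/2\rfloor}$ (Theorem \ref{main-finite}). Second, if the size of the metric is not restricted, then no Euclidean space is large enough. On each of these manifolds there is a geodesic metric such that every locally Lipschitz map from a nonempty open set to a metric space of finite Hausdorff dimension is constant on some arc (Theorem \ref{main-infinite}). In particular, packing dimension cannot be replaced by topological dimension in Le Donne's theorem, even for geodesic $3$-spheres and even if the dimension of the target is left free. In both results the metric can be taken uniformly close to any given complete Riemannian distance.

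The obstruction comes from compact sets whose topological dimension is small enough for them to fit in the manifold, but which behave like high-dimensional polyhedra under Lipschitz maps. The proof has two halves. Sections \ref{sec:sponges} and \ref{sec:vk} construct the sets, and Sections \ref{sec:ext} and \ref{sec:insert} place them in a manifold. The classical theorems that we use are stated in Section \ref{sec:prelim}.

In Section \ref{sec:sponges} we remove very small balls from a $p$-dimensional cube, leaving a set of topological dimension at most one. Almost every fibre of a Lipschitz map to $\R^{p-1}$ meets only finitely many of these balls. It follows that a Lipschitz map of the remaining set either has rank $p$ somewhere or collapses an arc. Sets of this kind are close to the carpets and sponges of positive measure studied by Mackay, Tyson and Wildrick \cite{MTW} and by Eriksson-Bique and Gong \cite{EG}. Kleiner and Schioppa \cite{KS} point out that such sets can have topological dimension one and large analytic dimension. Our use of generic fibres is in the spirit of Alberti, Bianchini and Crippa \cite{ABC}.

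In Section \ref{sec:vk} we add perforated products of cubes with tiny copies of a van Kampen complex. For $3$-manifolds this complex is the complete graph on five vertices. Some fibre of the first $p$ coordinates of a Lipschitz map avoids all the holes of one product, and the remaining coordinates cannot be injective on it. This is what excludes $\R^4$ at finite volume. Nonembeddable complexes were used by Matou\v sek \cite{Ma} to bound bi-Lipschitz distortion from below. Here no lower bound on the map is available, so we need an exact coincidence of two values.

In Section \ref{sec:ext} we extend an embedding of a $k$-dimensional compact subset of $\R^n$ to all of $\R^n$, keeping lengths and volume finite. The main part of the extension has rank at most $k+1$ near the set. This is a differentiable counterpart of Bothe's theorem \cite{Bo} that a $k$-dimensional compactum lies in a $(k+1)$-dimensional absolute retract. In Section \ref{sec:insert} we use the extension to insert copies of given compact sets in every open subset of a manifold. Extension of geodesic metrics from subcontinua, without control of the measure, goes back to Bing \cite{Bi}. The two main theorems are deduced in Section \ref{sec:main}, which ends with the questions that we leave open.

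\section*{Notations List}

\begin{itemize}
\item $\dim X$: topological (covering) dimension of $X$.
\item $\Hs^s$: Hausdorff measure, defined by sums of $s$-th powers of diameters.
\item $|A|$: Lebesgue measure of a set $A$. For a linear map, $|\cdot|$ is the operator norm.
\item $\Nb^q_k$: N\"obeling space (Definition \ref{def:nobeling}).
\item $\Gamma_k$: van Kampen complex (Definition \ref{def:nobeling}).
\item $P_p$: sponge in $[0,1]^p$ (Definition \ref{def:sponge}).
\item $\widehat Y$: the set $Y$ with segments added (Lemma \ref{lem:segments}).
\item $d_e$, $\vol_e$: distance and volume of a model $e$ (Definition \ref{def:model}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

\begin{definition}
A metric is a \emph{length metric} if the distance between any two points is the infimum of the lengths of the paths joining them. It is \emph{geodesic} if the infimum is always attained. The \emph{inner metric} $d_X$ of a set $X\subset\R^q$ is the infimum of the Euclidean lengths of paths in $X$. An \emph{arc} is a homeomorphic image of $[0,1]$.
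\end{definition}

A metric whose closed balls are compact, and which has approximate midpoints, is geodesic \cite[Chapter 2]{BBI}. A locally Lipschitz map is Lipschitz on every compact subset of its domain.

\begin{definition}\label{def:nobeling}
The \emph{N\"obeling space} $\Nb^q_k$ is the set of points of $\R^q$ with at most $k$ rational coordinates. For $k\ge1$, the \emph{van Kampen complex} $\Gamma_k$ is the $k$-skeleton of the simplex with $2k+3$ vertices. We regard $\Gamma_k$ as a polyhedron in the unit ball of $\R^{2k+1}$.
\end{definition}

\subsection{Preliminary Results}

\begin{theorem}[see \cite{HW}]\label{thm:dim}
\leavevmode
\begin{enumerate}
\item A separable metric space which is a countable union of closed sets of dimension at most $k$ has dimension at most $k$.
\item Every subset of $\Nb^q_k$ has dimension at most $k$.
\item If $n\ge 2k+1$, every compact metric space of dimension at most $k$ is homeomorphic to a subset of $\Nb^n_k$.
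\end{enumerate}
\end{theorem}

We use without further mention that real Lipschitz functions extend from subsets, and that Lipschitz functions on $\R^p$ are differentiable almost everywhere.

\begin{theorem}[Area and Coarea Formulas, {\cite[3.2.3, 3.2.11]{Fe}}]\label{thm:coarea}
Let $p\ge2$, let $s\in\{p-1,p\}$, let $g:\R^p\to\R^s$ be Lipschitz and let $A\subset\R^p$ be measurable. Then
$$\int_A Jg\,dx=\int_{\R^s}\Hs^{p-s}\big(A\cap g^{-1}(y)\big)\,dy,$$
where the Jacobian $Jg(x)$ is positive if $Dg(x)$ has rank $s$ and is zero otherwise.
\end{theorem}

\begin{theorem}[{\cite[Section 3.2]{Fa}}]\label{thm:continuum}
A continuum in $\R^p$ of finite $\Hs^1$ measure is arcwise connected. The length of an arc in $\R^p$ equals its $\Hs^1$ measure.
\end{theorem}

\begin{theorem}[Leray--Schauder \cite{LS}]\label{thm:LS}
Let $D\subset\R^s$ be a closed ball and let $u:D\times[-1,1]\to\R^s$ be continuous, with no zero on $\partial D\times[-1,1]$. If $u(\cdot,0)$ has nonzero degree with respect to $0$, then $u^{-1}(0)$ contains a continuum which meets both $D\times\{-1\}$ and $D\times\{1\}$.
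\end{theorem}

\begin{theorem}[van Kampen \cite{vK}]\label{thm:vK}
Let $h_0:\Gamma_k\to\R^{2k}$ be linear on simplices, with the images of the vertices in generic position. Then the number of unordered pairs of disjoint $k$-simplices whose images meet is odd.
\end{theorem}

For generic $h_0$, the images of two disjoint $k$-simplices are either disjoint or cross transversally at one point, interior to both. When $k=1$ one can take the regular pentagon with its diagonals, and the number is five.

\section{Sponges and Their Lipschitz Images}\label{sec:sponges}

\subsection{Perforation of Polyhedra}

We begin by lowering the topological dimension of a polyhedron with holes of small total size.

\begin{lemma}[Perforation Lemma]\label{lem:perf}
Let $1\le k<m\le q$, let $K\subset\R^q$ be a compact polyhedron of dimension $m$, and let $\eta>0$. There are open balls $B_1,B_2,\dots$ such that
$$\sum_i(\diam B_i)^{m-k}<\eta\qquad\text{and}\qquad \dim\Big(K\setminus\bigcup_iB_i\Big)\le k.$$
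\end{lemma}

\begin{proof}
Let $\sigma$ be a simplex of $K$ and let $\pi:\R^q\to\R^{k+1}$ be a coordinate projection. If $\pi$ maps the affine hull of $\sigma$ onto $\R^{k+1}$, then all fibres of $\pi|_\sigma$ have dimension at most $m-k-1$. Otherwise almost all fibres are empty. So for almost every $w\in\R^q$, all the convex sets
$$\sigma\cap\pi^{-1}\big(\pi(w)+r\big),\qquad r\in\mathbb Q^{k+1},$$
for all $\sigma$ and $\pi$, have dimension at most $m-k-1$. Fix such a $w$. The union of these countably many sets is $K\setminus(w+\Nb^q_k)$, and it has zero $\Hs^{m-k}$ measure. Cover it by open balls satisfying the first inequality. The rest of $K$ lies in $w+\Nb^q_k$, and Theorem \ref{thm:dim}(2) applies.
\end{proof}

\begin{definition}\label{def:sponge}
For each $p\ge2$, apply Lemma \ref{lem:perf} to $[0,1]^p$ with $k=1$ and $\eta=1/2$. The \emph{sponge} $P_p$ is the resulting compact set:
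$$P_p=[0,1]^p\setminus\bigcup_iB_i,\qquad \sum_i(\diam B_i)^{p-1}<\frac12,\qquad \dim P_p\le1.$$
\end{definition}

Since $|B_i|\le(\diam B_i)^p\le(\diam B_i)^{p-1}$, we have $|P_p|>1/2$.

\subsection{Rank of Lipschitz Maps on a Sponge}

The next proposition says that Lipschitz maps detect all $p$ dimensions of $P_p$.

\begin{proposition}\label{prop:rank}
Let $w_1,w_2,\dots$ be finitely or countably many Lipschitz functions on $\R^p$. Suppose that there is no arc in $P_p$ on which all of them are constant. Then some $p$ of these functions have linearly independent gradients on a subset of $P_p$ of positive measure.
\end{proposition}

\begin{proof}
Write $P=P_p$. Let $r\ge0$ be the largest integer such that some $r$ of the functions have independent gradients on a subset of $P$ of positive measure. At almost every point of $P$, all the $w_i$ are differentiable and their gradients span a space of dimension at most $r$. Suppose that $r\le p-1$.

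Take $r$ such functions and append $p-1-r$ suitable coordinate functions. We obtain a Lipschitz map $g:\R^p\to\R^{p-1}$ whose differential has rank $p-1$ on a set $A\subset P$ with $|A|>0$. After removing a null set, we may assume that $A$ lies in $(0,1)^p$ and misses all the closed balls $\overline{B_i}$.

Let $R$ be the set of points $x\in P$ at which all the $w_i$ are differentiable, $Dg(x)$ has rank $p-1$, and every $Dw_i(x)$ vanishes on $\ker Dg(x)$. At almost every point of $P$ where $Dg$ has rank $p-1$, the gradients of the first $r$ components of $g$ span all the $\nabla w_i$. Hence $Jg=0$ almost everywhere on $P\setminus R$. We claim that almost every $y\in\R^{p-1}$ has the following properties:
\begin{enumerate}
\item[(a)] $\Hs^1\big(g^{-1}(y)\cap P\big)<\infty$;
\item[(b)] $\Hs^1\big(g^{-1}(y)\cap (P\setminus R)\big)=0$;
\item[(c)] $g^{-1}(y)$ meets only finitely many of the balls $\overline{B_i}$.
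\end{enumerate}
The first two follow from Theorem \ref{thm:coarea}. The third follows from the Borel--Cantelli lemma, because $|g(\overline{B_i})|\le C(\diam B_i)^{p-1}$ with $C$ independent of $i$.

By Theorem \ref{thm:coarea}, $g(A)$ is not a null set. Choose $x\in A$ such that $y=g(x)$ satisfies (a)--(c). None of the finitely many closed balls in (c) contains $x$. So $x$ has a neighbourhood $U\subset(0,1)^p$ with $g^{-1}(y)\cap U\subset P$.

Let $v$ be a unit vector spanning $\ker Dg(x)$, and let $D_\delta$ be the closed ball of radius $\delta$ about the origin in $v^\perp$. On $D_\delta\times[-1,1]$ we have, uniformly as $\delta\to0$,
$$u(s,\tau):=g(x+s+\tau\delta v)-y=Dg(x)s+o(\delta).$$
The restriction of $Dg(x)$ to $v^\perp$ is an isomorphism. For small $\delta$, therefore, $u$ has no zero on $\partial D_\delta\times[-1,1]$, and $u(\cdot,0)$ has degree $\pm1$. By Theorem \ref{thm:LS}, the set $g^{-1}(y)\cap U$ contains a continuum with more than one point. By (a) and Theorem \ref{thm:continuum}, it contains a rectifiable arc. Let $\gamma$ be a parametrization of this arc by length.

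By (b), for almost every $t$ the derivative $\gamma'(t)$ exists and $\gamma(t)\in R$. Since $g\circ\gamma$ is constant, $\gamma'(t)\in\ker Dg(\gamma(t))$ for these $t$, and so $(w_i\circ\gamma)'(t)=0$ for every $i$. The functions $w_i\circ\gamma$ are Lipschitz, hence constant. The arc lies in $P$, which contradicts the hypothesis.
\end{proof}

\begin{corollary}\label{cor:arc}
Let $f$ be a Lipschitz map from $P_p$ to a metric space, with $\Hs^p(f(P_p))=0$. Then $f$ is constant on some arc.
\end{corollary}

\begin{proof}
Choose a sequence $(z_i)$ dense in $f(P_p)$, and extend each function $\dist(f(\cdot),z_i)$ to a Lipschitz function $w_i$ on $\R^p$. If all the $w_i$ are constant on an arc in $P_p$, so is $f$. If there is no such arc, then by Proposition \ref{prop:rank} and Theorem \ref{thm:coarea} some $p$ of the $w_i$ map $P_p$ onto a subset of $\R^p$ of positive measure. This subset is a Lipschitz image of $f(P_p)$, which is impossible.
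\end{proof}

\section{The van Kampen Obstruction Along Fibres}\label{sec:vk}

A sponge only excludes targets of dimension less than its Hausdorff dimension. In this section we construct sets that exclude larger targets. We first show that a fibre of a map close to the projection $D\times\Gamma_k\to D$ is as hard to embed as $\Gamma_k$.

\begin{lemma}\label{lem:fibre}
Let $D\subset\R^p$ be a closed ball with centre $c$, and let $L:\R^p\to\R^p$ be a linear isomorphism. Let $G:D\times\Gamma_k\to\R^p$ and $h:D\times\Gamma_k\to\R^{2k}$ be continuous, and suppose that
$$|G(s,z)-L(s-c)|<|L(s-c)|\qquad\text{for all }(s,z)\in\partial D\times\Gamma_k.$$
Then there are distinct points $a,b\in D\times\Gamma_k$ with $G(a)=G(b)=0$ and $h(a)=h(b)$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the union of the cells $(D\times\sigma)\times(D\times\tau)$, where $(\sigma,\tau)$ runs over the ordered pairs of disjoint $k$-simplices of $\Gamma_k$. These cells have dimension $N=2p+2k$. The involution $(a,b)\mapsto(b,a)$ acts freely on $\widetilde W$. Let $W$ be the quotient, and let $\partial W$ be its part where at least one of the two $D$-coordinates lies in $\partial D$.

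If a $(k-1)$-simplex $\sigma'$ is disjoint from a $k$-simplex $\tau$, then exactly two vertices of $\Gamma_k$ lie outside $\sigma'\cup\tau$. So $\sigma'$ is a face of exactly two $k$-simplices disjoint from $\tau$. It follows that the sum of the $N$-cells of $W$ is a relative cycle modulo $2$. Denote its class by $[W]\in H_N(W,\partial W;\Z/2)$.

Consider the map
$$S(a,b)=\big(G(a),\,G(b),\,h(a)-h(b)\big)\in\R^p\times\R^p\times\R^{2k}.$$
It is equivariant for the linear involution $(u,u',v)\mapsto(u',u,-v)$ of the target. Hence it defines a section of a vector bundle of rank $N$ over $W$, and this section has no zero on $\partial W$. Let $\nu(G,h)\in\Z/2$ be the value on $[W]$ of the pullback of the mod $2$ Thom class by the section. This number does not change under homotopies with no zero on $\partial W$, and it is $0$ if the section has no zero. If the zeros are nondegenerate and lie in the interiors of $N$-cells, it is their number modulo $2$.

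Put $G_0(s,z)=L(s-c)$, and take $h_0(z)$ as in Theorem \ref{thm:vK}. By the hypothesis on $G$, the linear homotopy from $(G,h)$ to $(G_0,h_0)$ creates no zero on $\partial W$. The zeros of the section given by $(G_0,h_0)$ are the unordered pairs $\{(c,z),(c,z')\}$ with $z,z'$ in disjoint $k$-simplices and $h_0(z)=h_0(z')$. They are nondegenerate and interior, and by Theorem \ref{thm:vK} their number is odd. Thus $\nu(G,h)=1$, and $S$ has a zero.
\end{proof}

\begin{proposition}\label{prop:Y}
Let $k\ge1$ and $m\ge k+2$ be integers. There is a compact set $Y\subset\R^{m+k+1}$, with $\dim Y\le k$ and $\Hs^m(Y)<\infty$, which has no injective Lipschitz map to $\R^{m+k}$.
\end{proposition}

\begin{proof}
Put $p=m-k\ge2$ and $P=P_p$, and write $\R^{m+k+1}=\R^p\times\R^{2k+1}$. For $j\ge1$, let $P^{(j)}$ be the union of the closed dyadic cubes of side $2^{-j}$ in $[0,1]^p$ which meet $P$. The set
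$$K_j=P^{(j)}\times4^{-j}\Gamma_k$$
is a polyhedron of dimension $m$, and $\Hs^m(K_j)\le C4^{-jk}$ with $C$ independent of $j$. By Lemma \ref{lem:perf}, there are open balls $B_{j,i}$ such that
\begin{equation}\label{eq:holes}
\sum_i(\diam B_{j,i})^p<4^{-jp}
\end{equation}
and such that $Y_j=K_j\setminus\bigcup_iB_{j,i}$ has dimension at most $k$. Define
$$Y=(P\times\{0\})\cup\bigcup_{j\ge1}Y_j.$$
Each $Y_j$ is compact and lies within $\sqrt p\,2^{-j}+4^{-j}$ of $P\times\{0\}$, so $Y$ is compact. Its $\Hs^m$ measure is finite, and $\dim Y\le k$ by Theorem \ref{thm:dim}(1).

Suppose that $f:Y\to\R^{m+k}=\R^{p+2k}$ is injective and Lipschitz, and extend it to a Lipschitz map $F$ on $\R^p\times\R^{2k+1}$. Apply Proposition \ref{prop:rank} to the components of $F(\cdot,0)$. After permuting them, we can write $F=(G,h)$, with values in $\R^p\times\R^{2k}$, so that $G(\cdot,0)$ has an invertible differential $L$ at some point $x\in P$. Let $\mu=|L^{-1}|^{-1}$.

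Let $j$ be large and put $\ell=2^{-j}$. Take a dyadic cube of $P^{(j)}$ containing $x$. Let $c$ be its centre and $D$ its inscribed ball, and put $y_0=G(x,0)+L(c-x)$. Since $G$ is Lipschitz and $4^{-j}=o(\ell)$, we have
\begin{equation}\label{eq:linear}
G(s,z)=y_0+L(s-c)+o(\ell)\qquad\text{uniformly on }D\times4^{-j}\Gamma_k.
\end{equation}
The ball of radius $\mu\ell/4$ about $y_0$ has measure equal to a fixed positive multiple of $2^{-jp}$. By \eqref{eq:holes}, the set $\bigcup_iG(B_{j,i})$ has measure $O(4^{-jp})$. So for large $j$ there is a point
$$y\notin\bigcup_iG(B_{j,i})\qquad\text{with}\qquad|y-y_0|<\mu\ell/4.$$
For $s\in\partial D$ and $z\in4^{-j}\Gamma_k$, formula \eqref{eq:linear} gives
$$|G(s,z)-y-L(s-c)|\le\frac{\mu\ell}4+o(\ell)<\frac{\mu\ell}2\le|L(s-c)|.$$
Lemma \ref{lem:fibre}, applied to $G-y$ and $h$, yields distinct points $a,b\in K_j$ with $G(a)=G(b)=y$ and $h(a)=h(b)$. By the choice of $y$, neither point lies in a ball $B_{j,i}$. Hence $a,b\in Y$ and $f(a)=f(b)$, a contradiction.
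\end{proof}

\section{Extensions with Finite Length and Volume}\label{sec:ext}

Theorem \ref{thm:dim}(3) places the sets constructed so far in a space of low dimension, but the homeomorphism may have an arbitrarily bad modulus of continuity. The two results of this section produce paths of finite length and an extension of finite volume in spite of this.

\subsection{Addition of Segments}

\begin{lemma}\label{lem:segments}
Every nonempty compact set $Y\subset\R^q$ lies in a compact set $\widehat Y\subset\R^q$, the union of $Y$ and countably many segments, such that the inner metric $d_{\widehat Y}$ is finite, induces the topology of $\widehat Y$, and satisfies
$$d_{\widehat Y}(a,b)\le18|a-b|\qquad\text{for all }a,b\in Y.$$
\end{lemma}

\begin{proof}
Rescale so that $\diam Y\le1$. Choose finite sets $N_0\subset N_1\subset\dots\subset Y$ such that each $a\in Y$ lies within $2^{-j}$ of some $a_j\in N_j$. A \emph{segment of generation $j$} joins two points of $N_j$ at distance at most $3\cdot2^{-j}$. Let $\widehat Y$ be the union of $Y$ and all these segments. Each generation is finite and lies within $3\cdot2^{-j}$ of $Y$, so $\widehat Y$ is compact.

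The polygonal path $a_j,a_{j+1},\dots$ lies in $\widehat Y$, ends at $a$, and has length at most $3\cdot2^{-j}$. If $2^{-j-1}<|a-b|\le2^{-j}$, then $[a_j,b_j]$ is a segment of generation $j$ or a point. Hence $d_{\widehat Y}(a,b)\le9\cdot2^{-j}\le18|a-b|$. In particular $d_{\widehat Y}$ is finite.

Let $z_i\to z$ in $\widehat Y$. It remains to show that $d_{\widehat Y}(z_i,z)\to0$, and it is enough to do this along a subsequence. If infinitely many $z_i$ lie on one segment, this is clear. Otherwise there are points $b_i\in Y$ with $d_{\widehat Y}(z_i,b_i)\to0$. Then $b_i\to z$, so $z\in Y$ and $d_{\widehat Y}(b_i,z)\le18|b_i-z|\to0$.
\end{proof}

\begin{remark}\label{rem:segments}
If $k\ge1$ and $\dim Y\le k$, then $\dim\widehat Y\le k$ by Theorem \ref{thm:dim}(1). If $m\ge2$, the $\Hs^m$ measure of $(\widehat Y,d_{\widehat Y})$ is at most $18^m\Hs^m(Y)$.
\end{remark}

\subsection{Extension from a Subset of the N\"obeling Space}

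\begin{proposition}\label{prop:ext}
Let $n\ge k+2$, let $E\subset\Nb^n_k$ be compact and nonempty, and let $\phi:E\to\R^q$ be continuous and injective. There is a continuous injective map $H:\R^n\to\R^q\times\R^{n+1}$ with the following properties.
\begin{enumerate}
\item $H=(\phi,0)$ on $E$, and $H$ is a smooth immersion on $\R^n\setminus E$.
\item If $a$ is a point of $E$ nearest to $x$, then the length of the path $H|_{[x,a]}$ tends to zero uniformly as $\dist(x,E)\to0$.
\item The $n$-dimensional Jacobian of $H$ is bounded on bounded subsets of $\R^n\setminus E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=\dist(\cdot,E)$, and extend $\phi$ to a continuous map of $\R^n$ with compact support. For $j\ge0$, choose a smooth map $\phi_j$, with Lipschitz constant $L_j<\infty$, such that $|\phi_j-\phi|\le2^{-j}$. Choose a rational number $\eta_j>0$ with $nL_j\eta_j\le2^{-j}$, and let $T_j=\eta_j\Z$.

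For $j\ge1$, the points with at least $k+1$ coordinates in $T_{j-1}\cup T_j$ form a closed set disjoint from $E$. So we can choose numbers $\delta_j>0$, with $\delta_{j+1}<\delta_j/2$ and $2\delta_j\le\min\{\eta_{j-1},\eta_j\}$, such that
\begin{equation}\label{eq:active}
\rho(x)\le\delta_j\quad\Longrightarrow\quad\#\big\{i:\dist(x_i,T_{j-1}\cup T_j)\le\delta_j\big\}\le k.
\end{equation}

\emph{Step 1: staircase approximations.} For $j\ge0$, let $\sigma_j:\R\to\R$ be a smooth nondecreasing function such that $|\sigma_j(t)-t|\le\eta_j$ and $\sigma_j'=0$ outside the $\delta_{j+1}$-neighbourhood of $T_j$. It is obtained by mollifying the step function which sends each interval of $\R\setminus T_j$ to its midpoint. Define
$$\Phi_j(x)=\phi_j\big(\sigma_j(x_1),\dots,\sigma_j(x_n)\big).$$
Then $|\Phi_j-\phi|\le2^{1-j}$. Along a segment $I$ of length at most $\eta_j$, each function $\sigma_j(x_i)$ is monotone and varies by at most $3\eta_j$. Therefore
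\begin{equation}\label{eq:length}
\operatorname{length}(\Phi_j|_I)\le3nL_j\eta_j\le3\cdot2^{-j}.
\end{equation}

\emph{Step 2: gluing.} For $j\ge1$, take a smooth function $\theta_j:\R^n\to[0,1]$ which equals $1$ where $\rho\le\delta_j/2$, equals $0$ where $\rho\ge\delta_j$, and satisfies $|\nabla\theta_j|\le4/\delta_j$. Put
$$\Phi=\Phi_0+\sum_{j\ge1}\theta_j\,(\Phi_j-\Phi_{j-1}).$$
Since $|\Phi_j-\Phi_{j-1}|\le6\cdot2^{-j}$, the series converges uniformly. It is locally finite off $E$. So $\Phi$ is continuous, is smooth off $E$, and equals $\phi$ on $E$. On the shell $A_j=\{\delta_{j+1}\le\rho\le\delta_j\}$ we have $\theta_i=1$ for $i<j$ and $\theta_i=0$ for $i>j$, and the gradients of these functions vanish there. Thus on $A_j$ the map $\Phi$ and its differential agree with those of
$$(1-\theta_j)\Phi_{j-1}+\theta_j\Phi_j.$$

Let $x\in A_j$. By \eqref{eq:active}, there are at most $k$ indices $i$ for which $\sigma_{j-1}'(x_i)$ or $\sigma_j'(x_i)$ is nonzero. The differential $D\Phi(x)$ vanishes on every vector which is orthogonal to $\nabla\theta_j(x)$ and has zero coordinates at these indices. Consequently
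\begin{equation}\label{eq:rank}
\operatorname{rank}D\Phi(x)\le k+1<n\qquad\text{whenever }0<\rho(x)\le\delta_1.
\end{equation}

Now let $a\in E$ be nearest to a point $x$. On $[x,a]$ the function $\rho$ is the distance to $a$, so $[x,a]\cap A_j$ is a segment of length at most $\delta_j$. By \eqref{eq:length} and the bound on $\nabla\theta_j$, the length of $\Phi$ along this segment is at most
$$3\cdot2^{1-j}+3\cdot2^{-j}+4\cdot6\cdot2^{-j}=33\cdot2^{-j}.$$
Summing over $j$ and using continuity at $a$, we obtain
\begin{equation}\label{eq:tail}
\operatorname{length}(\Phi|_{[x,a]})\le66\cdot2^{-J}\qquad\text{if }\rho(x)\le\delta_J.
\end{equation}

\emph{Step 3: making the map injective.} Let $(b_i)$ be a locally finite smooth partition of unity on $\R^n\setminus E$ with compact supports. Put
$$\psi=\sum_ic_ib_i,\qquad\Psi(x)=\psi(x)\,(1,x)\in\R^{n+1}.$$
If the constants $c_i>0$ are small enough, then $\Psi$ is smooth on $\R^n$ and
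\begin{equation}\label{eq:Psi}
|D\Psi|\le(1+|D\Phi|)^{1-n}\le1\qquad\text{on }\R^n\setminus E.
\end{equation}
The zero set of $\Psi$ is $E$. Off $E$, the point $x$ is a smooth function of $\Psi(x)$, so $\Psi$ is an injective immersion there. Hence $H=(\Phi,\Psi)$ is injective and satisfies (1). Property (2) follows from \eqref{eq:tail} and \eqref{eq:Psi}.

Where $0<\rho\le\delta_1$, the smallest singular value of $DH$ is at most $|D\Psi|$, by \eqref{eq:rank}. The other $n-1$ singular values are at most $1+|D\Phi|$. By \eqref{eq:Psi}, the Jacobian is at most $1$ there. It is continuous on the closed set $\{\rho\ge\delta_1\}$, and (3) follows.
\end{proof}

\section{Insertion of Compact Sets into Manifolds}\label{sec:insert}

From now on, $M$ is a connected complete Riemannian manifold of dimension $n\ge3$, with distance $d_0$, and
$$k=\Big\lfloor\frac{n-1}2\Big\rfloor.$$
Then $k\ge1$ and $n\ge2k+1\ge k+2$. We change the metric of $M$ in one small ball at a time, and then pass to the limit.

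\subsection{Insertion in One Ball}

\begin{definition}\label{def:model}
Let $e$ be a topological embedding of $M$ in a Riemannian product $M\times\R^q$, $q\ge0$, which is a smooth immersion outside a compact nowhere dense set $Z$. Let $d_e(x,y)$ be the infimum of the lengths of $e\circ\gamma$ over all paths $\gamma$ from $x$ to $y$. We call $e$ a \emph{model with singular set $Z$} if $d_e$ is finite and induces the topology of $M$. We write $\vol_e$ for the Riemannian volume induced by $e$ on $M\setminus Z$.
\end{definition}

\begin{remark}\label{rem:model}
Since $e$ is an embedding, a path from $x$ whose image under $e$ is short stays near $x$. So $e$ is a model as soon as $d_e(x,y)\to0$ when $y\to x$, for each $x$. Finiteness then follows from the connectedness of $M$. For the same reason, on $M\setminus Z$ the metric $d_e$ agrees locally with the Riemannian distance induced by $e$.
\end{remark}

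\begin{proposition}\label{prop:insert}
Let $e$ be a model with singular set $Z$, let $V\subset M$ be open and nonempty, let $Y\subset\R^r$ be compact and nonempty with $\dim Y\le k$, and let $\varepsilon>0$. There are a coordinate ball $B$ with $\overline B\subset V\setminus Z$, a homeomorphism $\iota$ of $\widehat Y$ onto a set $E\subset B$, and a model $e'$ with singular set $Z\cup E$, such that:
\begin{enumerate}
\item $e'=(e,0)$ outside $B$;
\item $e'(\iota(a))=(o,ta,0)$ for all $a\in\widehat Y$, where the point $o$ and the number $t\in(0,\varepsilon)$ do not depend on $a$;
\item $|d_{e'}-d_e|\le\varepsilon$ on $M\times M$;
\item $\vol_{e'}(B\setminus E)\le\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify an open subset of $V\setminus Z$ with $\R^n$ by a smooth chart. Let $B(s)$ be the open ball of radius $s$ about the origin, and put $B=B(3)$. After rescaling the chart, we may assume that $\vol_e(B)<\varepsilon/2$ and that $e$ maps every radius of $\overline B$ to a path of length less than $\varepsilon/8$.

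By Remark \ref{rem:segments} and Theorem \ref{thm:dim}(3), there is a homeomorphism $\iota$ of $\widehat Y$ onto a set $E\subset\Nb^n_k$. Multiplying by a small positive rational number, we get $E\subset B(1)$. This compact set is nowhere dense. Let $H$ be given by Proposition \ref{prop:ext} for $\phi=\iota^{-1}$.

Let $\kappa$ be a smooth nondecreasing function which vanishes on $[0,1]$, is positive on $(1,\infty)$, and equals $1$ on $[2,\infty)$. Define $c:M\to M$ by $c(x)=\kappa(|x|)x$ in the chart and by the identity elsewhere. This smooth proper map sends $\overline{B(1)}$ to the origin, and sends $M\setminus\overline{B(1)}$ diffeomorphically onto the complement of the origin. Let $\chi$ be a smooth function with compact support in $B$, equal to $1$ on $B(2)$. For $0<t\le1$, put
$$e_t=(e\circ c,\;t\chi H).$$
We shall take $e'=e_t$ with $t<\varepsilon$ small. Properties (1) and (2) then hold, with $o=e(0)$.

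\emph{The map $e_t$ is a model.} The first component separates any two points unless both lie in $\overline{B(1)}$, and there the second component is injective. If $e_t(x_i)\to e_t(x)$, then $c(x_i)\to c(x)$, so the $x_i$ stay in a compact set and converge to $x$. Hence $e_t$ is a topological embedding. It is smooth outside $Z\cup E$. It is an immersion there, because the first component is one outside $\overline{B(1)}\cup Z$ and the second is one on $B(2)\setminus E$.

We check the condition of Remark \ref{rem:model} at a point $x$. For $x\notin Z\cup E$ it follows from smoothness. For $x\in Z$, the paths from $x$ with short image under $e$ avoid $\overline B$, so their images under $e_t$ have the same length. Let $x\in E$ and $y\to x$, and let $a\in E$ be nearest to $y$ in the chart. Then $a\to x$. By Proposition \ref{prop:ext}(2), the length of $H$ along $[y,a]$ tends to zero. By Lemma \ref{lem:segments}, $a$ is joined to $x$ by a path in $E$ along which the length of $H$ tends to zero. Both paths lie in $B(1)$, where $e\circ c$ is constant. So $e_t$ is a model.

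\emph{Proof of (3).} The argument just given, together with the smoothness of $H$ off $E$, shows that the inner metric of $H(\overline{B(1)})$ is finite and continuous. By compactness it is bounded. So the $d_{e_t}$-diameter of $\overline{B(1)}$ is $O(t)$. Any other point of $\overline B$ is joined to $\overline{B(1)}$ by a radial segment. Along this segment $e\circ c$ has length less than $\varepsilon/8$, and $\chi H$ has uniformly bounded length. Hence, for small $t$, the set $\overline B$ has diameter less than $\varepsilon/2$ for both $d_e$ and $d_{e_t}$. If a path meets $\overline B$, replace the part between its first and last visits to $\overline B$ by a path of length less than $\varepsilon/2$ for the other model. In view of (1), this gives $|d_{e_t}-d_e|\le\varepsilon/2$.

\emph{Proof of (4).} On $B\setminus E$, the Jacobian of $e_t$ is at most that of $e_1$, which is bounded by Proposition \ref{prop:ext}(3). As $t\to0$, it converges pointwise to the Jacobian of $e\circ c$. By dominated convergence, $\vol_{e_t}(B\setminus E)\to\vol_e(B)<\varepsilon/2$.
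\end{proof}

\subsection{Insertion in Every Open Set}

\begin{theorem}\label{thm:realize}
Let $\mathcal Y$ be a nonempty countable family of nonempty compact subsets of Euclidean spaces, each of dimension at most $k$, and let $\varepsilon>0$. There is a complete geodesic metric $d$ on $M$, inducing its topology, such that $|d-d_0|\le\varepsilon$ and every nonempty open subset of $(M,d)$ contains a bi-Lipschitz copy of every member of $\mathcal Y$.

If $m\ge n$ and $\Hs^m(Y)<\infty$ for all $Y\in\mathcal Y$, then $d$ can be chosen so that compact subsets of $(M,d)$ have finite $\Hs^m$ measure.
\end{theorem}

\begin{proof}
Let $(V_j,Y_j)$, $j\ge1$, list all pairs consisting of a nonempty set from a countable base of $M$ and a member of $\mathcal Y$. Let $C_j$ be the closed $d_0$-ball of radius $j$ about a fixed point. Start with the model $e_0=\mathrm{id}_M$. Obtain $e_j$ from $e_{j-1}$ by applying Proposition \ref{prop:insert} to $V_j$, $Y_j$ and a number $\varepsilon_j\le2^{-j}\varepsilon$, to be restricted below. Denote the resulting data by $\iota_j$, $E_j$, $t_j$, and put $d_j=d_{e_j}$.

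Later balls avoid $E_l$, so $e_j=(e_l,0)$ on $E_l$ for $j\ge l$. By Proposition \ref{prop:insert}(2),
\begin{equation}\label{eq:copy}
t_l|a-b|\le d_j\big(\iota_l(a),\iota_l(b)\big)\le t_l\,d_{\widehat Y_l}(a,b)\qquad(a,b\in\widehat Y_l,\ j\ge l).
\end{equation}

Once $e_j$ has been constructed, there is a number $\alpha_j>0$ such that
\begin{equation}\label{eq:alpha}
x\in C_j,\quad d_0(x,y)\ge1/j\quad\Longrightarrow\quad d_j(x,y)\ge\alpha_j.
\end{equation}
For $y$ in a compact set this follows from the continuity of $d_j$, and for distant $y$ it follows from $|d_j-d_0|\le\varepsilon$. Choose $0<\beta_j<\min\{\alpha_j/2,1/j\}$, and require $\varepsilon_l\le2^{-l}\beta_j$ for all $l>j$. Then the $d_j$ converge uniformly to a continuous pseudometric $d$, with
$$|d-d_0|\le\varepsilon,\qquad|d-d_j|\le\beta_j.$$
By \eqref{eq:alpha}, if $x\in C_j$ and $d(x,y)<\alpha_j/2$, then $d_0(x,y)<1/j$. So $d$ is a metric inducing the topology of $M$. Its closed balls are compact, because $|d-d_0|\le\varepsilon$. It has approximate midpoints, being a uniform limit of length metrics. Hence it is complete and geodesic. Letting $j\to\infty$ in \eqref{eq:copy} and using Lemma \ref{lem:segments}, we see that $\iota_l$ embeds $Y_l$ in $(V_l,d)$ in a bi-Lipschitz way. This proves the first assertion.

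For the second assertion we make two further restrictions. By Remark \ref{rem:segments}, the $\Hs^m$ measure $\lambda_l$ of $(\widehat Y_l,d_{\widehat Y_l})$ is finite. The first restriction is $\varepsilon_l^m\lambda_l\le2^{-l}$. By \eqref{eq:copy}, the singular set $Z_j=E_1\cup\dots\cup E_j$ then has $\Hs^m$ measure at most $1$ for $d_j$. By Proposition \ref{prop:insert}(1) and (4),
$$\vol_{e_j}(C_i\setminus Z_j)\le\vol_{e_0}(C_i)+\varepsilon.$$
By Remark \ref{rem:model}, on $M\setminus Z_j$ the measure $\Hs^m$ of $d_j$ is a dimensional constant times $\vol_{e_j}$ if $m=n$, and is zero if $m>n$. So the $\Hs^m$ measure of $(C_i,d_j)$ is bounded by a number $\Lambda_i$ independent of $j$.

Consequently, at stage $j$ each compact set $C_i$ with $i\le j$ has a finite cover by sets of $d_j$-diameter less than $1/j$, for which the sum of the $m$-th powers of the diameters is at most $\Lambda_i+1$. The second restriction is that $\beta_j$ be so small that adding $\beta_j$ to every diameter increases each of these $j$ finite sums by at most $1$. For the metric $d$, the same covers have mesh at most $2/j$ and sums at most $\Lambda_i+2$. Letting $j\to\infty$, we conclude that the $\Hs^m$ measure of $(C_i,d)$ is at most $\Lambda_i+2$.
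\end{proof}

\section{Metrics Without Lipschitz Embeddings}\label{sec:main}

We now combine the two halves of the argument. Every connected smooth manifold has a complete Riemannian metric, so the following statements apply to all of them in dimensions at least three.

\begin{theorem}\label{main-finite}
Let $(M,d_0)$ be a connected complete Riemannian manifold of dimension $n\ge3$, let $m\ge n$ be an integer, and let $\varepsilon>0$. There is a complete geodesic metric $d$ on $M$, inducing its topology, such that:
\begin{enumerate}
\item $|d-d_0|\le\varepsilon$, and compact subsets of $(M,d)$ have finite $\Hs^m$ measure;
\item no nonempty open subset of $(M,d)$ has an injective locally Lipschitz map to $\R^{m+\lfloor(n-1)/2\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\lfloor(n-1)/2\rfloor$. Since $m\ge n\ge k+2$, Proposition \ref{prop:Y} gives a compact set $Y$. Apply Theorem \ref{thm:realize} to $\mathcal Y=\{Y\}$. An injective locally Lipschitz map from a nonempty open set to $\R^{m+k}$ would restrict to an injective Lipschitz map on a bi-Lipschitz copy of $Y$, and no such map exists.
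\end{proof}

Taking $m=n=3$, we obtain the negative answer to Petrunin's question.

\begin{corollary}\label{cor:R4}
There is a complete geodesic metric on $\R^3$, inducing the usual topology and with locally finite $\Hs^3$ measure, for which no nonempty open set has a locally Lipschitz embedding in Euclidean $4$-space. The $3$-sphere has such a metric with finite $\Hs^3$ measure.
\end{corollary}

\begin{theorem}\label{main-infinite}
Let $(M,d_0)$ be a connected complete Riemannian manifold of dimension $n\ge3$, and let $\varepsilon>0$. There is a complete geodesic metric $d$ on $M$, inducing its topology and satisfying $|d-d_0|\le\varepsilon$, with the following property. Every locally Lipschitz map from a nonempty open subset of $(M,d)$ to a metric space of finite Hausdorff dimension is constant on some arc. In particular, no nonempty open subset of $(M,d)$ has an injective locally Lipschitz map to $\R^N$, for any $N$.
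\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:realize} to $\mathcal Y=\{P_2,P_3,\dots\}$. Let $f$ be a locally Lipschitz map from a nonempty open set $U$ to a metric space $X$ of finite Hausdorff dimension. Choose $p\ge2$ with $\Hs^p(X)=0$. The set $U$ contains a bi-Lipschitz copy of $P_p$, and $f$ is Lipschitz on this copy. By Corollary \ref{cor:arc}, $f$ is constant on an arc.
\end{proof}

\begin{remark}
The size condition in Corollary \ref{cor:R4} cannot be strengthened to $\Hs^3=0$, since a metric space of topological dimension $n$ has positive $\Hs^n$ measure by Szpilrajn's theorem \cite[Chapter VII]{HW}. The same chapter contains Szpilrajn's converse, by which a compact space of topological dimension $n$ is homeomorphic to one of Hausdorff dimension $n$. Theorem \ref{main-infinite} shows that this homeomorphism cannot in general be chosen Lipschitz, even if any finite Hausdorff dimension is allowed in the target.
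\end{remark}

\begin{remark}
The dimension of the target in Proposition \ref{prop:Y} is optimal for the set constructed there, which lies in $\R^{m+k+1}$. We do not prove that the dimension in Theorem \ref{main-finite} is optimal. In particular, we do not know whether every geodesic $3$-sphere of finite $\Hs^3$ measure has a Lipschitz embedding in $\R^5$. The construction needs $n\ge3$ in order to embed an arbitrary one-dimensional compact set in $M$, and it gives no information about surfaces.
\end{remark}

\end{document}
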